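# Totally minimal pseudocompact topologies on free abelian groups and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan, Giordano Bruno and Shakhmatov determined which free abelian groups admit a minimal pseudocompact group topology. We show that "minimal" can be strengthened to "all finite powers are totally minimal", with no change of weight. We extend their theorem on connected topologies to all abelian groups. We prove in ZFC that every free group with a pseudocompact group topology has one all of whose powers are totally minimal. We also classify the torsion abelian groups that admit a minimal pseudocompact topology. This answers the five questions that close their paper.

## 1. Known and new results

All topologies are Hausdorff group topologies. A topological group is *minimal* if it has no strictly coarser such topology, and *totally minimal* if all its Hausdorff quotients are minimal. We write $\mathbb Z^{(\kappa)}$ and $F(\kappa)$ for the free abelian group and the free group of rank $\kappa$. For an abelian group $G$, its torsion subgroup is $t(G)$, its free rank is $r_0(G)$, and its socle is $\operatorname{Soc}G=\bigoplus_pG[p]$.

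Let $\kappa,\sigma$ be infinite cardinals, and let $m(\sigma)$ be the least size of a $G_\delta$-dense subset of $\{0,1\}^\sigma$.

- $\mathbf{Ps}(\kappa,\sigma)$ means $m(\sigma)\le\kappa\le2^\sigma$. If this holds for some $\sigma$, then $\kappa$ is *admissible*.
- $\mathbf{Min}(\kappa,\sigma)$ means that $\sigma=\sup_{n<\omega}\sigma_n$ for some cardinals $\sigma_n$ with $\sup_n2^{\sigma_n}\le\kappa\le2^\sigma$. If this holds for some $\sigma$, then $\kappa$ is a *Stoyanov cardinal*.

Cardinals of the form $2^\sigma$ are *exponential*, and $\log\kappa=\min\{\sigma:\kappa\le2^\sigma\}$.

### Previous results

Stoyanov proved that $\mathbb Z^{(\kappa)}$ admits a minimal topology exactly when $\kappa$ is a Stoyanov cardinal. Prodanov found a totally minimal topology on $\mathbb Z^{(\mathfrak c)}$. Shakhmatov and Remus found totally minimal topologies on free groups. See [DGS] for these results.

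The best results on topologies that are both minimal and pseudocompact are Theorems 2.10–2.12 of Dikranjan, Giordano Bruno and Shakhmatov [DGS]:

1. For $\kappa>\mathfrak c$, if $\mathbb Z^{(\kappa)}$ admits a minimal topology and a pseudocompact topology, then it admits a zero-dimensional minimal pseudocompact one.
2. $\mathbb Z^{(\mathfrak c)}$ admits a minimal pseudocompact topology if and only if $2^{\omega_1}=\mathfrak c$.
3. For $\kappa>\mathfrak c$, $\mathbb Z^{(\kappa)}$ admits a connected minimal (pseudocompact) topology of weight $\sigma$ if and only if $\kappa=2^\sigma$.

Abelian groups admitting a pseudocompact topology, with no minimality requirement, were recently classified in [DDS], completing [DS]. Essential and totally dense pseudocompact subgroups of a given compact abelian group are studied in [G, DG], without prescribing their isomorphism type.

Questions 8.6–8.10 of [DGS] ask about total minimality, torsion groups and non-abelian free groups. To my knowledge they have remained open.

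### New results

**Theorem A.** *For infinite $\kappa,\sigma$ the following are equivalent.*

- (a) *$\mathbb Z^{(\kappa)}$ admits a minimal pseudocompact topology of weight $\sigma$.*
- (b) *$\mathbb Z^{(\kappa)}$ admits a zero-dimensional pseudocompact topology of weight $\sigma$ all of whose finite powers are totally minimal.*
- (c) *$\sigma>\omega$, and $\mathbf{Min}(\kappa,\sigma)$ and $\mathbf{Ps}(\kappa,\sigma)$ hold.*

*Moreover, for $\kappa>\mathfrak c$, $\mathbb Z^{(\kappa)}$ admits a totally minimal topology of weight $\sigma$ if and only if $\mathbf{Min}(\kappa,\sigma)$ holds.*

Thus the minimal pseudocompact topologies in results 1 and 2 can be taken totally minimal and zero-dimensional. The restriction to finite powers is necessary (Lemma 7).

**Theorem B.** *For any abelian group $G$ and any $\sigma>\omega$ the following are equivalent.*

- (a) *$G$ admits a connected minimal topology of weight $\sigma$.*
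- (b) *$G$ admits a connected minimal pseudocompact topology of weight $\sigma$.*
- (c) *$|G|=r_0(G)=2^\sigma$, and $|G[p]|$ is finite or exponential for every prime $p$.*

*When these hold, the topology in (b) can be chosen totally minimal if and only if $t(G)$ is divisible. In particular, every torsion-free abelian group of size $2^\sigma$ admits a connected totally minimal pseudocompact topology of weight $\sigma$.*

Theorems A and B answer Questions 8.6–8.8.

**Theorem C.** *For infinite $\kappa,\sigma$ the following are equivalent.*

- (a) *$F(\kappa)$ admits a minimal pseudocompact topology of weight $\sigma$.*
- (b) *$F(\kappa)$ admits a pseudocompact topology of weight $\sigma$ all of whose powers are totally minimal.*
- (c) *$\omega<\sigma\le\kappa$ and $\mathbf{Ps}(\kappa,\sigma)$ holds.*

*Such a $\sigma$ exists whenever $F(\kappa)$ admits a pseudocompact topology. Every minimal pseudocompact topology on $F(\kappa)$ is zero-dimensional.*

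So parts (i), (ii) and (iv) of Question 8.10 have a positive answer, and part (iii), on connected topologies, has a negative one. In contrast to the abelian case, rank $\mathfrak c$ needs no extra axiom.

**Theorem D.** *A torsion abelian group admits a minimal pseudocompact topology if and only if it admits a pseudocompact topology and each primary component either admits a compact topology or has size $2^\sigma$ for some $\sigma>\omega$.*

*The statement "every torsion abelian group with a minimal topology and a pseudocompact topology has a minimal pseudocompact topology" is equivalent to $2^{\omega_1}=\mathfrak c$.*

This settles Question 8.9. The last theorem shows that result 1 does not extend to arbitrary abelian groups.

**Theorem E.** *Consider the statement "if an abelian group $G$ with $r_0(G)>\mathfrak c$ admits a minimal topology and a pseudocompact topology, then it admits a minimal pseudocompact topology". It is false in ZFC. Its restriction to torsion-free groups is independent of ZFC.*

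We do not solve the general problem of describing all abelian, or all torsion-free abelian, groups that admit a minimal topology.

## 2. Preliminaries

A subgroup $H$ of a compact group $K$ is *essential* if it meets every nontrivial closed normal subgroup nontrivially. It is *totally dense* if $H\cap N$ is dense in $N$ for every closed normal subgroup $N$. We use Pontryagin duality and the following facts.

**(F1)** [DPS] A dense subgroup of a compact group is minimal if and only if it is essential, and totally minimal if and only if it is totally dense. Minimal abelian groups have compact completions.

**(F2)** [CR] A group $G$ is pseudocompact if and only if it is $G_\delta$-dense in a compact group $K$. In that case $K=\beta G$, so $G$ is connected if $K$ is, and $G=K$ if $K$ is metrizable.

**(F3)** [CRo1] A compact group of infinite weight $\sigma$ has size $2^\sigma$, its dense subgroups have weight $\sigma$, and the least size of a $G_\delta$-dense subset is $m(\sigma)$. The function $m$ is monotone, and $\mathfrak c\le m(\sigma)\le(\log\sigma)^\omega$.

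**(F4)** [DGS, Theorem 2.1 and Lemma 7.1] An infinite minimal abelian group $G$ satisfies $\mathbf{Min}(|G|,w(G))$. If $G$ is also torsion-free, its completion has the form $\widehat{\mathbb Q}^{\tau_0}\times\prod_p\mathbb Z_p^{\tau_p}$.

By (F2) and (F3), an infinite pseudocompact group satisfies $\mathbf{Ps}(|G|,w(G))$. Since $m$ is monotone and $m(\omega_1)=\mathfrak c$,

$$\text{if $\kappa$ is admissible and $\tau=\max\{\log\kappa,\omega_1\}$, then $\tau\le\kappa$ and $\mathbf{Ps}(\kappa,\tau)$ holds.}\tag{1}$$

The next lemma isolates the idea of [DGS, Lemma 5.3].

**Lemma 1.** *Let $C,L$ be compact groups such that $K=C\times L^{\omega_1}$ has infinite weight $\sigma$. Let $(y_i)_{i\in I}$ be a family in $L$ with $|I|\ge m(\sigma)$. Then there is a $G_\delta$-dense family $(z_i)_{i\in I}$ in $K$ such that, for each $i$, the $\gamma$-th $L$-coordinate of $z_i$ is $y_i$ for all large $\gamma<\omega_1$.*

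*Proof.* Take a $G_\delta$-dense set $D\subseteq K$ of size $m(\sigma)$ and a surjection $i\mapsto(d_i,\beta_i)$ of $I$ onto $D\times\omega_1$. Let $z_i$ agree with $d_i$ on $C$ and on the coordinates below $\beta_i$, and let its other coordinates be $y_i$.

Every nonempty $G_\delta$-set contains a nonempty $G_\delta$-set $E$ that depends only on $C$ and the coordinates below some $\beta$. If $d\in D\cap E$ and $(d_i,\beta_i)=(d,\beta)$, then $z_i\in E$. ∎

## 3. Totally dense free abelian subgroups

Let $K=\operatorname{Hom}(X,\mathbb R/\mathbb Z)$ be a compact abelian group with discrete dual $X$. Put

$$K_p=\operatorname{Hom}(X,\mathbb Z(p^\infty)),\qquad W(K)=\bigoplus_pK_p\subseteq K.$$

This is the subgroup $\operatorname{wtd}(K)$ of [DPS]. Each $K_p$ is a $\mathbb Z_p$-module. Homomorphisms to the groups $\mathbb Z(p^\infty)$ separate the points of $X$, so $W(K)$ is dense in $K$. Continuous homomorphisms $K\to K'$ map $W(K)$ into $W(K')$.

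A closed subgroup $N$ is the annihilator of a subgroup of $X$. Hence $N_p=N\cap K_p$ is a submodule of $K_p$, and $W(N)=N\cap W(K)$.

Call a subgroup $H\le K$ *full* if for every prime $p$ and every finite $S\subseteq K_p$ there is a unit $u\in\mathbb Z_p^\times$ with $uS\subseteq H$.

**Lemma 2.** *If $H$ is full in $K$, then $H^n$ is totally dense in $K^n$ for every finite $n$.*

*Proof.* Since $H^n$ is full in $K^n$, we may take $n=1$. Let $N\le K$ be closed, and let $N'$ be the closure of $H\cap N$. Given $x\in N_p$, choose a unit $u$ with $ux\in H$. Then $ux\in N'_p$, so $x\in N'_p$. Thus $W(N)\subseteq N'$, and $N'=N$. ∎

The main point is that fullness is compatible with freeness.

**Proposition 3.** *Every compact abelian group $K$ has a free abelian subgroup $B\subseteq W(K)$ such that $t(K)+B$ is full.*

*Proof.* Fix $p$, and list the finitely generated additive subgroups of $\mathbb Q_p$ as $(A_\alpha)_{\alpha<\mathfrak c}$. We choose units $u_\alpha\in\mathbb Z_p^\times$ recursively. The group $R_\alpha=\sum_{\beta<\alpha}u_\beta A_\beta$ has size less than $\mathfrak c$. So we can choose $u_\alpha$ different from all quotients $r/a$ with $r\in R_\alpha$ and $0\ne a\in A_\alpha$. Then $u_\alpha A_\alpha\cap R_\alpha=0$. Hence

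$$R=\bigoplus_{\alpha<\mathfrak c}u_\alpha A_\alpha\subseteq\mathbb Q_p$$

is free abelian, and every finite subset of $\mathbb Q_p$ is carried into $R$ by some unit.

The torsion-free $\mathbb Z_p$-module $M=K_p/t(K_p)$ embeds in $M\otimes_{\mathbb Z_p}\mathbb Q_p$. Choose a basis to identify this vector space with a direct sum $\mathbb Q_p^{(J)}$. The group $M\cap R^{(J)}$ is free, being a subgroup of a free abelian group. A finite subset of $M$ has only finitely many nonzero coordinates in total, so some unit carries it into $M\cap R^{(J)}$.

By freeness, the preimage of $M\cap R^{(J)}$ in $K_p$ splits as $t(K_p)\oplus B_p$ with $B_p$ free. Take $B=\bigoplus_pB_p$. ∎

For infinite $\tau$, the module $\mathbb Z_p^\tau$ contains $2^\tau$ elements that are independent over $\mathbb Z_p$: lift a basis of the vector space $\mathbb Z(p)^\tau$. We use this in the next two lemmas. The first is standard; compare [DGS, §7].

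**Lemma 4.** *Let $G$ be essential in a compact abelian group $K$ with dual $X$, and let $\tau$ be infinite. If $K$ has a closed subgroup topologically isomorphic to $\mathbb Z_p^\tau$, then $r_0(G)\ge2^\tau$. Such a subgroup exists if $r_0(X)\ge\tau$.*

*Proof.* The group $G$ meets each of $2^\tau$ independent closed copies of $\mathbb Z_p$ nontrivially. For the last assertion, extend a surjection $\mathbb Z^{(\tau)}\to\mathbb Z(p^\infty)^{(\tau)}$ to $X$ and dualize. ∎

**Lemma 5.** *Let $(\sigma_p)$ be a nondecreasing sequence of infinite cardinals, indexed by the primes, with supremum $\sigma$. Let $L=\prod_p\mathbb Z_p^{\sigma_p}$. Then $L/W(L)$ is a $\mathbb Q$-vector space of dimension $2^\sigma$.*

*Proof.* Here $L_p=\mathbb Z_p^{\sigma_p}$. Multiplication by a positive integer is bijective on almost all factors, so $L/W(L)$ is a $\mathbb Q$-vector space. Its size is at most $2^\sigma$.

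Choose independent elements $e^p_s\in L_p$ indexed by $s\in\{0,1\}^{\sigma_p}$. For $f\in\{0,1\}^\sigma$ put $y_f=(e^p_{f|\sigma_p})_p$. Finitely many distinct functions $f$ have distinct restrictions to $\sigma_p$ for all large $p$. Hence the $y_f$ are independent modulo $W(L)$. ∎

**Proposition 6.** *Let $K=C\times L^{\omega_1}$ be compact abelian of infinite weight $\sigma$. Suppose that*

$$\max\{m(\sigma),|W(K)|\}\le\kappa\le r_0(L/W(L)).$$

*Then $K$ has a $G_\delta$-dense subgroup $E\cong\mathbb Z^{(\kappa)}$ such that $t(K)+E$ is full.*

*Proof.* Apply Lemma 1 to a family $(y_i)_{i<\kappa}$ that is independent modulo $W(L)$. For finitely many indices $i$, projection to one large coordinate sends each $z_i$ to $y_i$ and sends $W(K)$ into $W(L)$. So the $z_i$ are independent modulo $W(K)$. Take $E=B\oplus\langle z_i:i<\kappa\rangle$, with $B$ from Proposition 3. ∎

**Lemma 7.** *If $G$ is a nontrivial free abelian group with any group topology, then $G^\omega$ is not minimal. In particular, $G$ is not compact.*

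*Proof.* Suppose $G^\omega$ is minimal. Then the completion $K$ of $G$ is compact, and $G^\omega$ is essential in $K^\omega$. Choose a prime $p$, an element $0\ne x\in K_p$ and a prime $q\ne p$. Put $y=(q^{-n}x)_{n<\omega}\in(K^\omega)_p$.

The subgroup $\mathbb Z_py$ is compact, so $0\ne\xi y\in G^\omega$ for some $\xi\in\mathbb Z_p$. Then $\xi x$ is a nonzero element of $G$ that is divisible in $G$ by every $q^n$. This is impossible in a free abelian group. ∎

### Proof of Theorem A

(b)⇒(a) is trivial. (a)⇒(c) follows from (F2)–(F4) and Lemma 7.

Suppose that $\sigma>\omega$ and $\mathbf{Min}(\kappa,\sigma)$ holds. Some term of a witnessing sequence is uncountable. Take running maxima, drop finitely many terms and reindex by the primes. This gives a nondecreasing witnessing sequence $(\sigma_p)$ of uncountable cardinals. Put

$$L=\prod_p\mathbb Z_p^{\sigma_p},\qquad K=L^{\omega_1}\cong L.$$

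The group $K$ is torsion-free and zero-dimensional of weight $\sigma$. By Lemma 5,

$$|W(K)|=\sup_p2^{\sigma_p}\le\kappa\le2^\sigma=r_0(L/W(L)).$$

If $\mathbf{Ps}(\kappa,\sigma)$ also holds, Proposition 6 gives a full $G_\delta$-dense copy of $\mathbb Z^{(\kappa)}$ in $K$. Now (b) follows from Lemma 2, (F1) and (F2).

In the last assertion, necessity is (F4). For sufficiency, $\kappa>\mathfrak c$ forces $\sigma>\omega$, so we can form $K$ as above. Adjoin to the group $B$ of Proposition 3 any $\kappa$ elements independent modulo $W(K)$. The result is a full copy of $\mathbb Z^{(\kappa)}$. ∎

### Proof of Theorem B

(b)⇒(a) is trivial.

(a)⇒(c). The completion $K$ is compact and connected. Its dual is torsion-free of uncountable size $\sigma$, and so has rank $\sigma$. Lemma 4 gives $2^\sigma\le r_0(G)\le|G|\le|K|=2^\sigma$. Essentiality gives $G[p]=K[p]$. This group is compact, so its size is finite or exponential.

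(c)⇒(b). Choose cardinals $\tau_p\le\sigma$ with $G[p]\cong\mathbb Z(p)^{\tau_p}$. Let $C_p$ be the dual of the discrete group of rationals with denominator prime to $p$. It is connected and metrizable, $|C_p[p]|=p$, and $C_p[q]=0$ for primes $q\ne p$. Put

$$L=\widehat{\mathbb Q}^{\,\sigma},\qquad K=\prod_pC_p^{\tau_p}\times L^{\omega_1}.$$

Then $K$ is connected, hence divisible. It has weight $\sigma$, and $\operatorname{Soc}K\cong\operatorname{Soc}G$.

Dualizing $\mathbb Q\to\mathbb Q/\mathbb Z$ shows that $L$ has a closed subgroup $N\cong\prod_p\mathbb Z_p^\sigma$. Since $W(N)=N\cap W(L)$, Lemma 5 gives $r_0(L/W(L))=2^\sigma$. Let $E$ be given by Proposition 6 with $\kappa=2^\sigma$.

Choose a free subgroup $E'\le G$ with $G/E'$ torsion. It has rank $2^\sigma$. By divisibility of $K$, an isomorphism $\operatorname{Soc}G\oplus E'\to\operatorname{Soc}K\oplus E$ extends to a homomorphism $f:G\to K$. Every nonzero subgroup of $G$ meets $\operatorname{Soc}G\oplus E'$ nontrivially, so $f$ is injective. Since $f(G)\supseteq E$, the group $f(G)$ is pseudocompact and connected of weight $\sigma$.

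To check essentiality, let $N'\ne0$ be a closed subgroup of $K$. If $N'$ has torsion, it meets $\operatorname{Soc}K$ nontrivially. Otherwise Lemma 2 gives an element of infinite order in $N'\cap(t(K)+E)$, and a nonzero multiple of it lies in $E$. This proves (b).

If $t(G)$ is divisible, then $f(t(G))$ is a direct summand of $t(K)$ containing its socle, so it equals $t(K)$. Then $f(G)$ is full, hence totally minimal.

Conversely, a totally minimal abelian group contains every finite subgroup of its completion. If the completion is connected, it is divisible, and so $t(G)$ is divisible. ∎

## 4. Free groups

We first construct profinite groups whose closed normal subgroups can all be described. We use generalized wreath products; for finite posets see [BPRS].

Let $P$ be a poset in which every element has finitely many predecessors. Let $S_t$ $(t\in P)$ be finite non-abelian simple groups, and put $X_t=\prod_{r<t}S_r$. Let $\operatorname{Wr}(P)$ be the set of families $g=(g_t)_{t\in P}$ of functions $g_t:X_t\to S_t$. Such a family acts on $\prod_tS_t$, and on each $X_s$, by

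$$(gx)_t=g_t\big((x_r)_{r<t}\big)\,x_t .$$

Under composition $\operatorname{Wr}(P)$ is a group, with

$$(gh)_t(y)=g_t(hy)\,h_t(y)\qquad(y\in X_t).\tag{2}$$

Restriction to a down-set $D$ is a surjective homomorphism onto $\operatorname{Wr}(D)$. With the product topology of $\prod_tS_t^{X_t}$, the group $\operatorname{Wr}(P)$ is the inverse limit of the finite groups $\operatorname{Wr}(D)$ over the finite down-sets $D$. Write $\operatorname{supp}g=\{t:g_t\not\equiv1\}$.

**Lemma 8.** *Let $N$ be a closed normal subgroup of $\operatorname{Wr}(P)$, and let $U=\bigcup_{g\in N}\operatorname{supp}g$. Then $U$ is an up-set and $N=\{g:\operatorname{supp}g\subseteq U\}$.*

*Proof.* A closed subgroup is determined by its images in the finite groups $\operatorname{Wr}(D)$, and the set associated with the image of $N$ is $U\cap D$. So we may assume that $P$ is finite, and use induction on $|P|$.

Let $t$ be maximal in $P$. Let $M\cong S_t^{X_t}$ be the kernel of restriction to $P\setminus\{t\}$. For $f\in M$, formula (2) gives

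$$(gfg^{-1})_t(gy)=g_t(y)f_t(y)g_t(y)^{-1}.$$

The action on $X_t$ is transitive, so $M$ is a minimal normal subgroup. The formula also shows that $g$ centralizes $M$ only if $g$ acts trivially on $X_t$ and $g_t\equiv1$. This means that $g_r\equiv1$ for all $r\le t$.

By induction, $U\setminus\{t\}$ is an up-set of $P\setminus\{t\}$, and the image of $N$ consists of all elements supported in it.

If $U$ contains some $r\le t$, then $1\ne[N,M]\subseteq N\cap M$, so $M\subseteq N$. Thus $t\in U$ and $N$ is the full preimage of its image, as required.

Otherwise $U$ contains no $r\le t$, so it is an up-set of $P$. Restriction is injective on $\{g:g_t\equiv1\}$, which contains $N$. The conclusion follows again. ∎

### Proof of Theorem C

(b)⇒(a) is trivial.

**(c)⇒(b).** Let $P$ be the set of finite subsets of $\sigma$, ordered by inclusion. Let $S_t=\operatorname{Alt}(|t|+5)$ and $K=\operatorname{Wr}(P)$. This is a profinite group of weight $\sigma$.

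We prescribe generators on an initial set of coordinates and use the later coordinates to make them free. A device of this kind is used for symmetric groups in [Sh]. The coding by finite restrictions is that of the Hewitt–Marczewski–Pondiczery theorem.

Partition $\sigma$ into sets $J_\gamma$ $(\gamma<\omega_1)$ of size $\sigma$, and put $A_\beta=\bigcup_{\gamma<\beta}J_\gamma$. Every countable subset of $\sigma$ lies in some $A_\beta$.

There are $\sigma$ elements of finite support in $K$. By (c), there is a $G_\delta$-dense set $D\subseteq K$ of size at most $\kappa$ containing all of them. Choose $I\subseteq\{0,1\}^\sigma$ of size $\kappa$ and a surjection

$$I\to D\times P\times\omega_1,\qquad i\mapsto(a^i,s_i,\beta_i).$$

A *task* is a tuple $\theta=(r,\gamma,e,n,\varphi)$, where $r,e\in P$, $\gamma<\omega_1$, $5\le n<\omega$, and $\varphi:\{0,1\}^e\to\operatorname{Alt}(n)$ is a function. There are $\sigma$ tasks. For each task there are $\sigma$ sets $t\in P$ satisfying

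$$r\subseteq t,\qquad t\cap J_\gamma\ne\emptyset,\qquad|t|\ge n.$$

By recursion of length $\sigma$, choose such a set $t(\theta)$ for each task, with distinct tasks receiving distinct sets. Regard $\operatorname{Alt}(n)$ as a subgroup of $S_{t(\theta)}$.

For $i\in I$ define $g^i\in K$ as follows. If $t=t(r,\gamma,e,n,\varphi)$ with $s_i\subseteq r$ and $\beta_i\le\gamma$, let $g^i_t$ be the constant function with value $\varphi(i|e)$. Otherwise let $g^i_t=a^i_t$. Thus

$$g^i_t=a^i_t\quad\text{whenever } t\subseteq A_{\beta_i}\text{ or }s_i\not\subseteq t.\tag{3}$$

Let $F=\langle g^i:i\in I\rangle$.

*The $g^i$ generate $F$ freely.* Let $i_1,\dots,i_k$ be distinct, and let $w$ be a nontrivial reduced word in $k$ letters. Free groups are residually finite, so $w(h_1,\dots,h_k)\ne1$ for some $n\ge5$ and some $h_j\in\operatorname{Alt}(n)$.

Choose $e\in P$ on which the $i_j$ have distinct restrictions, and choose $\varphi$ with $\varphi(i_j|e)=h_j$. Put $r=\bigcup_js_{i_j}$, $\gamma=\max_j\beta_{i_j}$ and $t=t(r,\gamma,e,n,\varphi)$. Then $g^{i_j}_t$ is the constant $h_j$. By (2), the $t$-th coordinate of $w(g^{i_1},\dots,g^{i_k})$ is the constant $w(h_1,\dots,h_k)\ne1$.

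*$F$ is $G_\delta$-dense.* Every nonempty $G_\delta$-set contains a nonempty $G_\delta$-set $E$ that depends on only countably many coordinates $t$. All these $t$ are subsets of one $A_\beta$. Take $a\in D\cap E$, and take $i$ with $a^i=a$ and $\beta_i=\beta$. Then $g^i\in E$ by (3).

*$F$ is totally dense.* Let $N\ne1$ be a closed normal subgroup, with $U$ as in Lemma 8. Fix $s\in U$. Let $a\in N$ have finite support, and let $\beta<\omega_1$. Take $i$ with $(a^i,s_i,\beta_i)=(a,s,\beta)$. By (3),

$$\operatorname{supp}g^i\subseteq\operatorname{supp}a\cup\{t:t\supseteq s\}\subseteq U.$$

So $g^i\in F\cap N$. Also $g^i$ agrees with $a$ at every $t\subseteq A_\beta$. Since $\beta$ is arbitrary, $a$ lies in the closure of $F\cap N$. By Lemma 8, such elements $a$ are dense in $N$.

*Powers.* A power $K^\lambda$ is the generalized wreath product over the disjoint union of $\lambda$ copies of $P$. By Lemma 8, each of its closed normal subgroups is a product of closed normal subgroups of $K$. Hence $F^\lambda$ is totally dense in $K^\lambda$. Now (F1) and (F2) give (b).

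**(a)⇒(c).** Let $F=F(\kappa)$ be minimal and pseudocompact, with completion $K$ of weight $\sigma$. Then $\mathbf{Ps}(\kappa,\sigma)$ holds.

By the Peter–Weyl theorem, $\kappa$ continuous finite-dimensional unitary representations separate the points of $F$. By minimality they induce its topology, so $\sigma\le\kappa$.

If $\sigma=\omega$, then $F$ is compact. The centralizer of a nontrivial element is then an infinite cyclic compact group, which is impossible. This proves (c).

If $F(\kappa)$ admits a pseudocompact topology, then $\kappa$ is admissible, and (1) supplies a $\sigma$ satisfying (c).

**Zero-dimensionality.** Keep $F$ and $K$ as in the proof of (a)⇒(c). Centralizers of nontrivial elements of $F$ are cyclic, and no nontrivial normal subgroup of $F$ is cyclic. Since $F$ is essential, it follows that

$$[N_1,N_2]\ne1\quad\text{for all nontrivial closed normal subgroups }N_1,N_2\text{ of }K.\tag{4}$$

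Suppose that the identity component $K^\circ$ is nontrivial. By (4) its centre is trivial. So it is a product $\prod_jT_j$ of centre-free compact connected simple Lie groups [HM, Theorem 9.24]. These factors are the minimal closed normal subgroups of $K^\circ$, so $K$ permutes them by conjugation.

Fix $j$ and $1\ne x\in T_j$. For $g$ near $1$, the $j$-th coordinate of $gxg^{-1}$ is nontrivial, which forces $gT_jg^{-1}=T_j$. Thus $T_j$ has an open normalizer, and so has finitely many conjugates. Their product $M$ is a nontrivial compact Lie group that is normal in $K$.

Closed subgroups of $M$ satisfy the descending chain condition. So the Peter–Weyl theorem gives a continuous finite-dimensional representation $\rho$ of $K$ with $M\cap\ker\rho=1$. By (4), $\ker\rho=1$. Then $K$ is metrizable, contrary to $\sigma>\omega$. Hence $K$ is profinite, and $F$ is zero-dimensional. ∎

## 5. Torsion groups: proof of Theorem D

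Pseudocompact torsion abelian groups are bounded [CRo2, 7.4]. A bounded topological abelian group is the topological product of its finitely many primary components. A subgroup of a bounded compact abelian group is essential exactly when it contains the socle. Hence a finite product of bounded abelian groups is minimal if and only if each factor is. The same holds for pseudocompactness. So it suffices to consider an infinite bounded $p$-group $G$.

**Necessity.** Suppose $G$ is minimal, with completion $K$. Then $K[p]\subseteq G$. Since $K$ is an infinite bounded $p$-group, $|K[p]|=|K|$. Thus

$$|G|=2^{w(G)}.\tag{5}$$

If $G$ is also pseudocompact, then either $w(G)>\omega$ or $G$ is compact.

**Sufficiency.** The compact case is trivial. Suppose that $G=\bigoplus_{i=1}^n\mathbb Z(p^i)^{(\alpha_i)}$ admits a pseudocompact topology, and that $|G|=2^\sigma$ with $\sigma>\omega$.

Call an index $l$ *leading* if $\alpha_l$ is infinite and $\alpha_l>\alpha_i$ for all $i>l$. In that case $\alpha_l=|p^{l-1}G|$ is admissible, because $p^{l-1}G$ is a continuous image of $G$. The least leading index $k$ satisfies $\alpha_k=2^\sigma$.

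Whenever $\alpha_i$ is infinite, there is a leading $l\ge i$ with $\alpha_l\ge\alpha_i$. So $G$ is the direct sum of a finite group and groups

$$H_l=\mathbb Z(p^l)^{(\alpha_l)}\oplus H'_l\quad(l\text{ leading}),\qquad p^lH'_l=0,\quad|H'_l|\le\alpha_l.$$

Fix a leading $l$, and put $\tau=\max\{\log\alpha_l,\omega_1\}\le\sigma$. By (1), $\mathbf{Ps}(\alpha_l,\tau)$ holds. Let $L=\mathbb Z(p^l)^\tau$ and $K=L^{\omega_1}$. Then $K$ is a free $\mathbb Z/p^l$-module, and any lift of a basis of $K/pK$ is a basis of $K$.

Choose elements $y_i,y'_i\in L$ $(i<\alpha_l)$ that are jointly independent modulo $pL$. Apply Lemma 1 to $(y_i)$, obtaining $Z=\{z_i:i<\alpha_l\}$. Let $z'_i\in K$ be the constant sequence with value $y'_i$. Projecting to large coordinates shows that the $z_i,z'_i$ are jointly independent modulo $pK$. Hence $K$ has a basis $Z\sqcup Y$ with $\alpha_l\le|Y|\le2^\sigma$.

Replace each element of $Y$ by a nonzero multiple, in such a way that some of these multiples generate a copy of $H'_l$ and all the others have order $p^k$. This is possible because $k\le l$. Together with $Z$, these multiples generate a subgroup that contains $K[p]$ and is $G_\delta$-dense. This subgroup is minimal and pseudocompact, and it is isomorphic to $H_l\oplus\mathbb Z(p^k)^{(\mu_l)}$ for some $\mu_l\le2^\sigma$.

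Take the product of these groups over all leading $l$, together with the finite summand. Since $\alpha_k=2^\sigma$, the product is isomorphic to $G$.

**The equivalence with $2^{\omega_1}=\mathfrak c$.** If $2^{\omega_1}=\mathfrak c$, every infinite exponential cardinal equals $2^\sigma$ for some $\sigma>\omega$. The statement then follows from (5) and the first part of the theorem.

Suppose $\mathfrak c<2^{\omega_1}$, and let $G=\mathbb Z(2)^{(\omega)}\oplus\mathbb Z(4)^{(\mathfrak c)}$.

- *$G$ admits a minimal topology.* A countable part of a basis of $\mathbb Z(4)^\omega$ spans a dense subgroup. Doubling $\omega$ of the other basis elements gives generators for a dense essential copy of $G$.
- *$G$ admits a pseudocompact topology.* Use the construction above with $p^l=4$, $\alpha_l=\mathfrak c$ and $\tau=\omega_1$. Take the subgroup generated by $Z$ and the elements $2z'_i$ $(i<\omega)$.
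- *$G$ admits no compact topology.* Otherwise $G[2]/2G$ would be a countably infinite compact group.

Since $|G|<2^{\omega_1}$, the first part shows that $G$ has no minimal pseudocompact topology. ∎

## 6. Counterexamples: proof of Theorem E

By [DS, Theorem 7.1], an abelian group $G$ admits a pseudocompact topology if

$$m(\sigma)\le r_0(G)\le|G|\le2^\sigma\quad\text{for some }\sigma>\omega.\tag{6}$$

We also use that a $G_\delta$-dense subgroup of a compact group maps onto every metrizable quotient, because the fibres are $G_\delta$-sets.

**A counterexample in ZFC.** Let $\rho=2^\tau>\mathfrak c$, and let

$$G=\widehat{\mathbb Q}^{\,\tau}\times\bigoplus_p\mathbb Z(p)^\rho\ \cong\ \mathbb Q^{(\rho)}\oplus\bigoplus_p\mathbb Z(p)^{(2^\rho)}.$$

This group is full in $\widehat{\mathbb Q}^{\,\tau}\times\prod_p\mathbb Z(p)^\rho$, so it admits a totally minimal topology. It satisfies (6) with $\sigma=\rho$.

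Suppose $G$ has a minimal pseudocompact topology, with completion $K$ and dual $X$. For each prime $p$, the group $K[p]=G[p]$ is dual to $X/pX$. So $\mu=\dim X/pX$ satisfies $2^\mu=2^\rho$. If $X[p]=0$, a basis of $X/pX$ lifts to a $\mathbb Z$-independent subset of $X$. Lemma 4 then gives $\rho=r_0(G)\ge2^\rho$, which is absurd.

Hence $X$ contains $\bigoplus_p\mathbb Z(p)$. So $K$, and therefore $G$, maps onto $\prod_p\mathbb Z(p)$. But every homomorphism from $G$ to this product kills $\mathbb Q^{(\rho)}$, and so has torsion image. This is a contradiction.

**Torsion-free groups under GCH.** Let $G$ be torsion-free of size $\kappa>\mathfrak c$, and suppose it admits both kinds of topology. By (F4), $\mathbf{Min}(\kappa,\sigma)$ holds for some $\sigma$, so $\sigma\le\kappa\le\sigma^+$.

If $\kappa=\sigma$, then every term of a witnessing sequence is below $\kappa$. So $\kappa$ is a strong limit of countable cofinality, and no pseudocompact group has such a size [vD]. Hence $\kappa=2^\sigma$ with $\sigma>\omega$, and Theorem B applies.

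**A consistent torsion-free counterexample.** Let $\kappa>\mathfrak c$ be a non-exponential admissible Stoyanov cardinal.

Such a cardinal exists in an Easton model [E] in which $2^{\aleph_n}=\aleph_{\omega+n+1}$ for all $n<\omega$. There $\kappa=\aleph_{\omega+\omega}$ satisfies $\mathbf{Min}(\kappa,\aleph_\omega)$. It is admissible because $m(\aleph_\omega)=\mathfrak c$ by (F3). It is non-exponential because it has countable cofinality.

Fix $\sigma$ with $\mathbf{Min}(\kappa,\sigma)$. Take $L=\prod_p\mathbb Z_p^{\sigma_p}$ as in the proof of Theorem A, and put $W=W(L)$. By Lemma 5,

$$\Big(W+\prod_ppL_p\Big)\Big/W\ \cong\ L/W$$

is a $\mathbb Q$-vector space of dimension $2^\sigma$. Let $G/W$ be a subspace of the left side of dimension $\kappa$. Then $G$ is torsion-free of size $\kappa$. It is totally minimal because it contains $W$, and it admits a pseudocompact topology by (1) and (6).

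Each $g\in G$ lies in $pL$ for almost all $p$. Since $L/G$ is torsion-free,

$$\text{each }g\in G\text{ lies in }pG\text{ for almost all }p.\tag{7}$$

Suppose $G$ has a minimal pseudocompact topology. By (F4), its completion has the form $\widehat{\mathbb Q}^{\tau_0}\times\prod_p\mathbb Z_p^{\tau_p}$. Let $\pi$ be the set of primes with $\tau_p\ne0$. Then $G$ maps onto $\prod_{p\in\pi}\mathbb Z(p)$, so $\pi$ is finite by (7).

Hence there is a largest cardinal $\tau$ among $\tau_0$ and the $\tau_p$. It is infinite because $\kappa>\mathfrak c$. The completion has size $2^\tau$ and contains a closed copy of $\mathbb Z_p^\tau$ for some $p$. Lemma 4 now gives $\kappa=2^\tau$, a contradiction. ∎
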